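# Lossless topology-driven quantum architecture search with an optimal search space

Claude

*Autonomous unpublished manuscript*

## Abstract

Variational Quantum Algorithms (VQAs) on noisy hardware need circuits with few entangling gates, and Quantum Architecture Search (QAS) looks for such circuits automatically. For $M$ gates on a ring of $n$ qubits, Topology-Driven QAS (TD-QAS) searches $(2n)^M$ topologies and then $3^M$ gate assignments, with no guarantee that the optimum survives. We determine how small the search space can be when the optimum must survive for every task. For the gate set $\{R_x,R_y,R_z,XX,YY,ZZ\}$ and a budget of $m$ two-qubit gates, at most $2^{n-1}4^m$ topologies suffice, and no gate-type search is needed. Our main theorem shows that at least $\varphi^{m-O(\sqrt m)}$ topologies are necessary for $m\le n^2/3$, where $\varphi$ is the golden ratio. In this range the smallest lossless search space has size $2^{\Theta(m\log(2+n/m))}$. For $m=\Theta(n)$, allowing $K$ times as many gates lowers the size to $2^{O(m/K)}$, while $2^{\lfloor\Omega(m/K^2)\rfloor}$ candidates remain necessary even for approximate state preparation. All results are analytical.

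## 1 Introduction

Noise limits the number of entangling gates that present quantum processors can apply. The performance of a VQA therefore depends on where its Parameterized Quantum Circuit (PQC) places these gates. QAS automates this choice [1–3], but the number of candidates grows quickly with the circuit size.

Several methods reduce this number. Su et al. [4] observed numerically that gate positions matter more than gate types, and their TD-QAS framework searches the two in sequence. Later methods impose topological constraints [5] or reuse evaluations of circuits with similar ZX diagrams [6]. These reductions are supported by simulations. They leave open how many candidates a search must retain if it is never to discard the best circuit.

In this paper, we answer this question for the ring connectivity and Pauli-rotation gate set of [4]. Let $N(n,m)$ be the least number of topologies that together realize every circuit with at most $m$ two-qubit gates, without exceeding that budget. We prove that, for $m\le n^2/3$,

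$$
\varphi^{\,m-O(\sqrt m)}\le N(n,m)\le 2^{n-1}4^m,
\qquad
\log N(n,m)=\Theta\big(m\log(2+n/m)\big).
\tag{1}
$$

The upper bound gives a lossless topology-driven framework, which we call LTD-QAS. It replaces the growth rate $2n$ per gate by a constant and removes the gate-type phase, at the price of additional single-qubit rotations. Its proof combines classical tools. The lower bound is the main contribution: no other pruning rule or circuit identity can improve the exponent by more than a constant factor. To our knowledge, no such bound was known. We also prove upper and lower bounds on how far extra gates can shrink the search space.

## 2 Background and related work

### 2.1 Quantum architecture search

TD-QAS represents a topology as a sequence of one- and two-qubit placeholders. It scores a topology by filling the placeholders with fixed gates, such as $R_x$ and $XX$, and then tunes the gate types of the winner. The survey [3] describes this and a related hierarchical method.

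Exact reductions appear in circuit synthesis. They include canonical forms under commutation [7], reduction by qubit relabeling and reversal [8], and the removal of long runs of gates on one pair of qubits [9]. We use the template construction of Shende, Markov and Bullock [10] and the enumeration of partially commuting words by Cartier and Foata [11]. The growth rate 4 for such words on a line is also known [12].

Lower bounds are harder, because different topologies can realize the same unitaries. For matchgates, the edge sequences $(1,2,1)$ and $(2,1,2)$ already do so [13]. Mothe and Gühne [14] certify that a given unitary is incompatible with a given architecture. Their certificates are numerical for small circuits and analytical for certain staircases. Wierichs et al. [9] test the Jacobian rank of small templates numerically. Haferkamp et al. [15] bound the dimension of a circuit family by evaluating its Jacobian at a Clifford circuit, and we borrow this idea. Our argument needs two further steps: attaining the maximal dimension exactly, and separating exponentially many families of that same dimension.

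### 2.2 Search tasks

Let $n\ge3$. Edge $e$ joins qubits $e$ and $e+1$ modulo $n$. The native gates are $R_x,R_y,R_z$ and the rotations $XX,YY,ZZ$ on edges. Global phases are ignored. Unless stated otherwise, the budget counts two-qubit gates only.

A *topology* is a sequence of edges $\tau=(e_1,\dots,e_k)$, and $|\tau|=k$. Its *reachable set* $\mathcal R(\tau)$ contains all unitaries obtained from native two-qubit gates on these edges, in this order, with arbitrary single-qubit gates inserted anywhere.

A family $\mathcal F$ of topologies is *$m$-lossless* if

$$
\bigcup_{\sigma\in\mathcal F}\mathcal R(\sigma)\supseteq\bigcup_{|\tau|\le m}\mathcal R(\tau).
$$

Such a family attains the optimal $m$-gate cost of every task, including ground-state estimation, MaxCut and classification. Conversely, a family that misses a unitary $W$ fails on the cost $1-4^{-n}|\mathrm{Tr}\,W^\dagger U|^2$. We define $N(n,m)$ as the least size of an $m$-lossless family whose members have length at most $m$.

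## 3 Method

### 3.1 Motivation and overview

A fixed instantiation can hide every difference between topologies. Consider $H=-\sum_qZ_qZ_{q+1}-\sum_qX_q$ with input $|0^n\rangle$. (This example is ours; [4] does not specify its Ising convention.) The gates $R_x$ and $XX$ commute with each $X_q$, so $\langle X_q\rangle=0$ and the energy is at least $-n$. Zero angles attain $-n$, so all topologies receive the same score.

After gate tuning, however, one $R_y(\pi/6)$ on each qubit gives energy $-5n/4$. A topology acting only on qubit 1 cannot go below $-(n-2)-\sqrt5$. The tie can therefore cost $n/4-O(1)$.

LTD-QAS avoids this loss with an instantiation that contains all gate assignments. It then keeps one representative of each class of reordered topologies.

### 3.2 Implementation of the LTD-QAS framework

The *template* of $\tau$ starts with $R_xR_yR_x$ on every qubit. For each edge of $\tau$, it applies $XX$, followed by $R_y$ and then $R_x$ on both qubits. It has $3n+5|\tau|$ angles.

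**Lemma 1.** The template of $\tau$ realizes exactly $\mathcal R(\tau)$.

*Proof.* The argument is that of [10]. The gates $YY$ and $ZZ$ are conjugate to $XX$ by single-qubit gates, so we may assume that every two-qubit gate is $XX$. Proceed from the last one to the first. Write each of the two single-qubit gates following it as $R_xR_yR_x$. The earliest factor commutes with $XX$ and can be absorbed into the preceding single-qubit gate. ∎

Call a topology *compact* if it is a sequence of layers with two properties:

1. Each layer is a nonempty set of disjoint edges.
2. Every edge after the first layer shares a qubit with an edge of the preceding layer.

Moving each gate to the earliest available layer makes any topology compact without changing its reachable set. LTD-QAS searches over compact topologies and evaluates their templates. A layerwise search strategy can enforce the second property by masking edges.

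### 3.3 Reduction of search space

**Theorem 1.** The compact topologies of length at most $m$ form an $m$-lossless family of size at most

$$
\min\{2^{n-1}4^m,\ (6+3n/m)^m\}.
$$

*Proof.* Losslessness was shown above. We use the Cartier–Foata theorem [11]. Each class of words under exchanges of commuting letters has a unique compact form. The length generating function of the classes is $1/\sum_F(-x)^{|F|}$, where $F$ runs over sets of pairwise commuting distinct letters.

Here the denominator is $I_n(x)=\sum_F(-x)^{|F|}$, summed over matchings of the ring. The standard recurrence $I_n=I_{n-1}-xI_{n-2}$ gives

$$
I_n\big(u(1-u)\big)=u^n+(1-u)^n .
$$

Thus $I_n>0$ on $[0,1/4]$, and the generating function converges there by Pringsheim's theorem. For $0<u\le1/2$, the number of classes of length at most $m$ is consequently at most

$$
\frac{[u(1-u)]^{-m}}{u^n+(1-u)^n}.
$$

Taking $u=1/2$ gives the first bound. Taking $u=m/(2m+n)$ gives at most $(2+n/m)^m\big(1+\tfrac{m}{m+n}\big)^{m+n}\le(6+3n/m)^m$. ∎

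The constant growth rate persists when every gate is counted, as in [4].

**Proposition 1.** The $(2n)^M$ topologies of TD-QAS fall into at most $\frac12(1+\sqrt2)^{n+2M}$ classes. Members of a class realize the same circuits, even if each gate carries noise on its own qubits.

*Proof.* Let placeholders on disjoint qubits commute. The denominator becomes $(1-x)^nI_n\big(x/(1-x)^2\big)$. It is positive up to $x_0=(\sqrt2-1)^2$, where $x_0/(1-x_0)^2=1/4$ and its value is $2(\sqrt2-1)^n$. Evaluate the generating function at $x_0$ as before. ∎

Table 1 evaluates these formulas at the sizes used for TD-DQAS in [4].

**Table 1.** Search-space sizes. Proposition 1 retains the gate-type phase. Theorem 1, applied with $m=M$, needs no such phase but permits additional single-qubit gates.

| Task $(n,M)$ | TD-QAS topologies | TD-QAS gate types | Proposition 1 | Theorem 1 |
|---|---|---|---|---|
| Ising $(6,36)$ | $7.1\times10^{38}$ | $1.5\times10^{17}$ | $\le3.6\times10^{29}$ | $\le1.6\times10^{23}$ |
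| MaxCut $(10,20)$ | $1.0\times10^{26}$ | $3.5\times10^{9}$ | $\le6.9\times10^{18}$ | $\le5.7\times10^{14}$ |
| Classification $(8,30)$ | $1.3\times10^{36}$ | $2.1\times10^{14}$ | $\le5.4\times10^{25}$ | $\le1.5\times10^{20}$ |

### 3.4 Quantum computational costs

A circuit of two-qubit depth $D$ is represented by a template with the same number of two-qubit gates and total depth at most $3D+3$. The reduction therefore increases the duration of one circuit execution by at most a constant factor.

If additional two-qubit gates are affordable, the number of candidates can be reduced further. The construction is in the spirit of oblivious machine simulation [16].

**Theorem 2.** For every integer $b\ge1$, there is an explicit $m$-lossless family of at most $3^{(2m+n)/b}$ topologies, each of length at most $3b(2m+n+b)$.

*Proof.* We first execute a given circuit with a head that walks along the edges. To *visit* a gate $g$, consider its two qubits in turn. If the preceding gate on that qubit exists and is unexecuted, step to its edge, visit it, and step back. Then execute $g$. The main loop passes through $e=1,\dots,n$. It visits the last gate on $e$, if there is an unexecuted one, and steps to $e+1$.

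This order respects all dependencies. There are at most $2m+n$ steps, each of size $0$ or $\pm1$, and at most one gate is executed before each step.

Lift the walk to the integers and divide it into $J=\lceil(2m+n)/b\rceil$ blocks of $b$ steps, padding if necessary. If block $u$ starts at position $y_u$, put $z_u=\lfloor y_u/b\rfloor$. Then $z_1$ is fixed and $|z_{u+1}-z_u|\le1$. At most $3^{J-1}$ sequences $(z_u)$ satisfy these conditions.

Block $u$ stays within the $3b$ positions $[bz_u-b,\,bz_u+2b)$. For each sequence, take the topology that sweeps $b$ times through each of these intervals in turn, modulo $n$. Each sweep supplies the gate of one step, and all other two-qubit angles are set to zero. The length is $3b^2J\le3b(2m+n+b)$. ∎

## 4 Optimality analysis

We first describe the tangent space of a reachable set. We then show when a common final gate can be cancelled from two equal sets. Next we construct exponentially many topologies to which this cancellation applies. Finally, we treat approximate state preparation with extra gates.

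### 4.1 Tangent space of a topology

Moving all single-qubit gates to the input writes each element of $\mathcal R(\tau)$ as

$$
U=G_k\cdots G_1L,\qquad G_j=\exp(\mathrm i\theta_jA_j\otimes B_j).
\tag{2}
$$

Here $L$ is a product of single-qubit gates. The *axes* $A_j,B_j$ are traceless $2\times2$ matrices with square $I$, acting on the two qubits of $e_j$.

Let $V_\tau$ be the Zariski closure of $\mathcal R(\tau)$ in $\mathrm{PGL}(2^n,\mathbb C)$. Complex parameters in (2) range over a product of conics $\cos^2\theta+\sin^2\theta=1$, complex spheres and copies of $\mathrm{SL}_2$. This product is irreducible, and the physical parameters are Zariski dense in it. Hence $V_\tau$ is irreducible and is also the closure of the complex image. "Generic" will mean outside a proper algebraic subset.

We identify a tangent vector $dU$ with the traceless matrix $dU\,U^{-1}$. Let $\mathfrak l$ be the $3n$-dimensional span of the single-qubit Pauli operators. Let $\mathfrak n_e=\mathfrak{sl}_2\otimes\mathfrak{sl}_2$ be the span of the nine weight-two Pauli operators on edge $e$. The *cross* of two axes is the five-dimensional space

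$$
C(A,B)=A\otimes\mathfrak{sl}_2+\mathfrak{sl}_2\otimes B\subset\mathfrak n_e .
$$

For arbitrary parameter values, define

$$
T_0=\mathfrak l,\qquad T_j=G_j\big(T_{j-1}+C(A_j,B_j)\big)G_j^{-1}.
\tag{3}
$$

Call an edge $e$ *fresh* for $\tau$ if the generic tangent space of $V_\tau$ meets $\mathfrak n_e$ in dimension at most one.

**Lemma 2.** Let $|\tau|=k$.

(a) At generic parameters, $T_k$ is the tangent space of $V_\tau$. It contains $\mathfrak l$ and the cross of the last gate, and $\dim V_\tau\le3n+5k$.

(b) If $\dim T_k=3n+5k$ at some parameter value, then $\dim V_\tau=3n+5k$. If also $\dim(T_k\cap\mathfrak n_e)\le1$ at that value, then $e$ is fresh for $\tau$.

*Proof.* Let $G=\exp(\mathrm i\theta A\otimes B)$. For a single-qubit operator $\xi$ anticommuting with $A$,

$$
G(\xi\otimes I)G^{-1}=\cos2\theta\ \xi\otimes I+\mathrm i\sin2\theta\ (A\xi)\otimes B .
\tag{4}
$$

The same formula holds with the second factors $I$ and $B$ interchanged, and there are symmetric formulas for the other qubit. The operators $A\otimes I$, $I\otimes B$ and $A\otimes B$ are fixed. Thus conjugation by $G$ preserves $\mathfrak l\oplus C(A,B)$, so $T_j\supseteq\mathfrak l\oplus C(A_j,B_j)$ by induction. Moreover, if $\sin2\theta\neq0$,

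$$
\mathfrak l+G\mathfrak lG^{-1}+\mathbb C\,A\otimes B=\mathfrak l\oplus C(A,B).
$$

Varying $\theta$ gives the direction $A\otimes B$. Rotating the axes gives the directions $\xi-G\xi G^{-1}$ with $\xi\in\mathfrak l$. By induction, $T_k$ is the image of the differential of (2) whenever all $\sin2\theta_j\ne0$. Generic smoothness proves (a).

The spaces $T_k$ and $T_k+\mathfrak n_e$ are spanned by vectors depending polynomially on the parameters. Their generic dimensions are therefore at least their dimensions at any given value. Since $\dim T_k\le3n+5k$ everywhere, (b) follows. ∎

### 4.2 Core property: a fresh gate can be cancelled

Write $\tau e$ for $\tau$ followed by the edge $e$.

**Lemma 3.** If $e$ is fresh for both $\tau$ and $\sigma$, and $V_{\tau e}=V_{\sigma e}$, then $V_\tau=V_\sigma$.

*Proof.* Let $V$ be the common variety. A generic point $W\in V$ has two factorizations

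$$
W=\exp(\mathrm i\theta A\otimes B)\,U=\exp(\mathrm i\theta'A'\otimes B')\,U',
\qquad U\in V_\tau,\quad U'\in V_\sigma .
$$

Both product maps are dominant. We may therefore choose $W$ so that both sets of data are generic and both maps are submersions there. A local section of the second map makes the primed data analytic functions of $(\theta,A,B,U)$ in a neighborhood. We shrink the neighborhood so that all data remain generic.

*The axes agree.* Conjugation by a gate on $e$ preserves $\mathfrak l\oplus\mathfrak n_e$. By (3) and freshness for $\tau$, the tangent space of $V$ at $W$ meets $\mathfrak l\oplus\mathfrak n_e$ in dimension at most $3n+6$. It contains $\mathfrak l$, so it meets $\mathfrak n_e$ in dimension at most 6. This intersection contains both $C(A,B)$ and $C(A',B')$.

The annihilator of $C(A,B)$ in the dual of $\mathfrak n_e$ is $A^\perp\otimes B^\perp$. The annihilator of the sum of the two crosses is therefore

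$$
(A^\perp\cap A'^\perp)\otimes(B^\perp\cap B'^\perp).
$$

Unless $A'=\pm A$ and $B'=\pm B$, this space has dimension at most 2, and the sum has dimension at least 7. So the axes agree up to sign, and

$$
U'=\exp(\mathrm i\alpha A\otimes B)\,U
$$

for an analytic function $\alpha(\theta,A,B,U)$.

*The remaining factor is local.* Fix $\theta$ and $U$, and rotate $A$ by a generator $\xi$ anticommuting with it. The point $U'$ stays in $V_\sigma$. By (4), its velocity modulo $\mathfrak l$ is

$$
-\mathrm i\sin2\alpha\ (A\xi)\otimes B+\mathrm i\dot\alpha\,A\otimes B .
$$

There are two independent choices of $\xi$, and two analogous rotations of $B$. If $\sin2\alpha\neq0$, these give four independent vectors of $\mathfrak n_e$ tangent to $V_\sigma$ at $U'$. This contradicts freshness for $\sigma$.

Hence $\sin2\alpha=0$, and $\exp(\mathrm i\alpha A\otimes B)$ is proportional to $I$ or $A\otimes B$. The variety $V_\sigma$ is invariant under multiplication by invertible single-qubit operators, so $U\in V_\sigma$. This holds on a nonempty Euclidean open subset of the irreducible variety $V_\tau$. Thus $V_\tau\subseteq V_\sigma$, and symmetry gives equality. ∎

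### 4.3 An exponential family of inequivalent topologies

Fix an integer $p$ with $1\le p\le n/2$. We list positions in rounds $j=1,\dots,p$. Round $j$ consists of:

1. the *mandatory* positions $(i,j)$ on edge $i+j-1$, in the order $i=p,\dots,1$;
2. the *optional* positions $[i,j]$ on edge $i+j$, in the order $i=1,\dots,p-1$.

For a set $S$ of optional positions, $\tau(S)$ consists of all mandatory positions and those in $S$.

**Lemma 4.** For every $S$, we have $\dim V_{\tau(S)}=3n+5(p^2+|S|)$. The edge of every position, whether used or not, is fresh for the part of $\tau(S)$ that precedes it.

*Proof.* We apply Lemma 2(b) to each prefix at one Clifford point.

*Choice of the point.* At a mandatory position, apply $\exp(\mathrm i\pi X\otimes X/4)$, followed by $\exp(\mathrm i\pi Z/4)$ on both qubits. At an optional position in $S$, take the axes $A=B=Z$ and the angle $\theta=0$. An inserted single-qubit gate can be absorbed into the parameters of (2), and it simply conjugates the current space $T$.

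*Names of Pauli strings.* We use the Jordan–Wigner operators [17]

$$
\gamma_{2q-1}=Z_1\cdots Z_{q-1}X_q,\qquad \gamma_{2q}=Z_1\cdots Z_{q-1}Y_q,\qquad q\le2p .
$$

Each Pauli string on the first $2p$ qubits is, up to phase, the product of a unique subset of them. The other qubits contribute only their local directions and can be ignored.

Up to signs, conjugation by $\exp(\mathrm i\pi X_eX_{e+1}/4)$ exchanges $\gamma_{2e}$ and $\gamma_{2e+1}$. Conjugation by $\exp(\mathrm i\pi Z_q/4)$ exchanges $\gamma_{2q-1}$ and $\gamma_{2q}$. Attach to these operators labels that move with the exchanges, and *name* a Pauli string by its set of labels. A string then keeps its name as the circuit proceeds.

Suppose qubit $e$ carries the labels $(a,b)$ and qubit $e+1$ carries $(c,d)$. Let $\Pi$ be the set of labels on qubits $1,\dots,e-1$. The nine strings spanning $\mathfrak n_e$ have the following names.

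| | $X_{e+1}$ | $Y_{e+1}$ | $Z_{e+1}$ |
|---|---|---|---|
| $X_e$ | $\{b,c\}$ | $\{b,d\}$ | $\Pi\cup\{a,c,d\}$ |
| $Y_e$ | $\{a,c\}$ | $\{a,d\}$ | $\Pi\cup\{b,c,d\}$ |
| $Z_e$ | $\Pi\cup\{c\}$ | $\Pi\cup\{d\}$ | $\{a,b,c,d\}$ |

By (3), $T$ is spanned by the strings whose names have been *recorded* so far. The single-qubit strings are recorded at the start. A mandatory gate records the first row and first column of the table. An optional gate records the last row and last column.

*Motion of the labels.* Initially give qubit $i\le p$ the labels $(s_i,r_i)$ and qubit $p+j$ the labels $(l_j,s_{p+j})$. By induction, the gate at $(i,j)$ acts, together with its two $Z$ rotations, as

$$
(s_e,r_i\mid l_j,s_{e+1})\longmapsto(l_j,s_e\mid s_{e+1},r_i),\qquad e=i+j-1 .
$$

Thus round $j$ carries $l_j$ leftward past all the $r_i$, and each $s_q$ stays on qubit $q$. Optional gates move no labels. Write

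$$
\langle u,v,w\rangle=\{r_1,\dots,r_u\}\cup\{s_1,\dots,s_v\}\cup\{l_1,\dots,l_w\},
$$

and call such sets *gapless*.

*Recorded names.* The table gives the following complete list.

- The initial names are the pairs $\{r_i,s_i\}$ and $\{l_j,s_{p+j}\}$, together with gapless sets of odd size having $w=0$ or $u=p$.

- At $(i,j)$ we have $e=i+j-1$ and $\Pi=\langle i-1,e-1,j-1\rangle$. The recorded names are
$$
\{r_i,l_j\},\quad\{r_i,s_{i+j}\},\quad\{l_j,s_{i+j-1}\},\quad\langle i-1,e-1,j\rangle,\quad\langle i-1,e+1,j\rangle .
$$
The last two have odd size, $u<p$ and $w\ge1$.

- At $[i,j]$ we have $e=i+j$, labels $(s_e,r_i\mid s_{e+1},r_{i+1})$, and $\Pi=\langle i-1,e-1,j\rangle$. If the position is used, it records $\{s_e,s_{e+1},r_i,r_{i+1}\}$ and
$$
\Pi\cup\{s_{e+1}\},\quad\Pi\cup\{r_i,r_{i+1},s_{e+1}\},\quad\Pi\cup\{r_{i+1}\},\quad\Pi\cup\{s_e,s_{e+1},r_{i+1}\}.
$$
These four sets have odd size and exactly one gap, at $s_e$ or at $r_i$. The number of $l$ labels determines $j$, and the gap then determines $i$.

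No name occurs in two of the three groups. Within each of the last two groups, a name determines its position. All recorded names are therefore distinct, and $\dim T=3n+5k$ after $k$ gates.

*Freshness.* Just before any position, none of the five names in its cross has been recorded. It remains to examine the other four entries of the table.

At $(i,j)$ these are

$$
\{s_e,s_{e+1}\},\quad\{s_e,r_i,l_j,s_{e+1}\},\quad\Pi\cup\{r_i,l_j,s_{e+1}\},\quad\Pi\cup\{s_{e+1}\}.
$$

The first two are never recorded. The third has odd size, has a gap and contains $l_j$, so only a later optional gate could record it.

At $[i,j]$ they are

$$
\{s_e,s_{e+1}\},\quad\{r_i,r_{i+1}\},\quad\{r_i,s_{e+1}\},\quad\{s_e,r_{i+1}\}.
$$

The first two are never recorded. The third can be recorded only at the later position $(i,j+1)$.

In both cases at most one of the nine strings lies in $T$. Since $T$ and $\mathfrak n_e$ are both spanned by Pauli strings, $\dim(T\cap\mathfrak n_e)\le1$. Lemma 2(b) completes the proof. ∎

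**Theorem 3.** For all integers $p,m$ with $1\le p\le n/2$ and $p^2\le m\le2p^2-p$,

$$
N(n,m)\ \ge\ \binom{p(p-1)}{m-p^2}.
\tag{5}
$$

This holds even if the covering topologies may couple arbitrary pairs of qubits. Consequently, (1) holds.

*Proof.* We first show that the varieties $V_{\tau(S)}$ are distinct. Suppose $S\ne S'$ and $V_{\tau(S)}=V_{\tau(S')}$. Consider the last optional position at which the sets differ. Say it belongs to $S$ and lies on edge $e$.

By Lemmas 3 and 4, we can cancel the later gates one at a time. This gives $V_{\rho e}=V_{\rho'}$, where $\rho$ and $\rho'$ are the two prefixes before that position. By Lemma 2(a), the generic tangent space of $V_{\rho e}$ contains a five-dimensional cross in $\mathfrak n_e$. But $e$ is fresh for $\rho'$, which is a contradiction.

Now let $\mathcal F$ be $m$-lossless with members of length at most $m$, and let $|S|=m-p^2$. Taking closures gives $V_{\tau(S)}\subseteq\bigcup_{\sigma\in\mathcal F}V_\sigma$. By irreducibility, $V_{\tau(S)}\subseteq V_\sigma$ for some $\sigma$. Lemma 2(a), which does not depend on connectivity, and Lemma 4 give

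$$
\dim V_\sigma\le3n+5m=\dim V_{\tau(S)} .
$$

Since $V_\sigma$ is irreducible, $V_\sigma=V_{\tau(S)}$. Different sets $S$ thus require different members of $\mathcal F$, which proves (5).

For $m\le n^2/3$, put $\lambda=(5+\sqrt5)/10$ and $p=\lfloor\sqrt{\lambda m}\rfloor$. Then $p\le n/2$, because $\lambda<3/4$. We have $(1-\lambda)/\lambda=\varphi^{-2}$. With $h$ the binary entropy, Stirling's formula gives

$$
\log_2\binom{p(p-1)}{m-p^2}\ge\lambda\,h(\varphi^{-2})\,m-O(\sqrt m)=m\log_2\varphi-O(\sqrt m).
$$

For $m>n/8$, this is $\Omega(m\log(2+n/m))$.

For $m\le n/8$, instead choose $m$ edges from a fixed matching of size $\lfloor n/2\rfloor$. Lemma 2(b) at zero angles shows that each choice has dimension $3n+5m$ and that the unused matching edges are fresh. Each used edge can be placed last, so it is not fresh. The varieties are therefore distinct, and the same covering argument gives

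$$
N(n,m)\ge\binom{\lfloor n/2\rfloor}{m}\ge\Big(\frac n{3m}\Big)^m .
$$

Together with Theorem 1, these bounds prove (1). ∎

The obstruction remains when all gates are counted. For $M=3n+5m$, the templates of the $\tau(S)$ are native circuits with $M$ gates. Any circuit with $M$ specified gate types and positions has only $M$ parameters, so its closure contains at most one of the varieties above. Hence (5) also bounds the size of every lossless list of such circuits.

### 4.4 Approximate state preparation with extra gates

Theorem 3 concerns exact unitaries at an unchanged budget. When $m=\Theta(n)$, an exponential lower bound survives approximation, a fixed input state and any constant gate overhead.

**Theorem 4.** Let $m'\ge m$ and $d=\lceil32m'/n\rceil$. Let $\mathcal F$ be a family of ring topologies of length at most $m'$, whose placeholders may hold arbitrary two-qubit gates. Suppose that, starting from $|0^n\rangle$, the family prepares with fidelity above $1/2$ every state obtainable with $m$ native two-qubit gates. Then

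$$
|\mathcal F|\ge2^{\lfloor m/(3d^2)\rfloor}.
$$

*Proof.* Put $t=\lfloor m/(3d^2)\rfloor$ and assume $t\ge1$. Then $3d^2\le m'\le dn/32$, so $d\le n/96$.

Mark $a=\lfloor n/(2d)\rfloor$ disjoint arcs of $2d$ qubits, and choose $t$ of them. In each chosen arc, place a Bell pair on its qubits $j$ and $2d+1-j$ for every $j\le d$. Leave all other qubits in $|0\rangle$.

One such arc is prepared by creating the pairs at its center and moving them outward. This takes $d$ entangling gates and $d(d-1)$ swaps, hence at most $3d^2$ native two-qubit gates. All $\binom at$ target states therefore fit the budget $m$.

Fix $\sigma\in\mathcal F$ and let $k_e$ be its number of gates on edge $e$. Choose $e_0$ with $k_{e_0}\le m'/n$. Suppose $\sigma$ approximates a target, and consider a chosen arc that does not have $e_0$ as an inner edge.

Cut the ring at $e_0$ and at the $j$-th inner edge $e$ of this arc. This separates at least $h_j=\min(j,2d-j)$ Bell pairs, and the target has a flat Schmidt spectrum. The prepared state has Schmidt rank at most $4^{k_e+k_{e_0}}$. Its fidelity, meaning the squared overlap, is thus at most $4^{k_e+k_{e_0}}2^{-h_j}$. Fidelity above $1/2$ forces $2(k_e+k_{e_0})\ge h_j$.

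Since $\sum_jh_j=d^2$, the arc contains at least $d^2/2-2dm'/n\ge d^2/4$ gates of $\sigma$. All chosen arcs therefore lie in a set, determined by $\sigma$, of at most $a'=\lfloor4m'/d^2\rfloor+1$ arcs. We have $t\le a'$ and $2a'\le n/(4d)+2\le a$. It follows that

$$
|\mathcal F|\ge\binom at\Big/\binom{a'}t\ge2^t .\qquad∎
$$

Each target is the unique ground state of a sum of commuting one- and two-qubit projectors, with gap 1. Theorem 4 therefore applies to variational ground-state search with energy error below $1/2$. The proof also applies when CNOT is the native two-qubit gate.

For $m=\Theta(n)$ and $m'=Km$, Theorems 1, 2 and 4 place the smallest search space between $2^{\lfloor\Omega(m/K^2)\rfloor}$ and $2^{O(m/K)}$.

## 5 Conclusion and future work

We have shown that topology can be separated from gate type without losing the optimum of any task. On a ring, at most $2^{n-1}4^m$ templates contain every circuit with $m$ native two-qubit gates. For $m\le n^2/3$, the logarithm of the number of compact topologies is within a constant factor of the best possible. Extra gates permit a further reduction, but for $m=\Theta(n)$ no constant overhead removes the exponential growth.

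These results concern the number of candidates. They do not guarantee that an optimizer finds the best angles of a template, and a particular task may admit a much smaller search space. We have not tested LTD-QAS numerically, and its additional rotations will matter on devices with noisy single-qubit gates.

Three questions remain. The first is the exact growth rate between $\varphi$ and 4. The second is whether the exponential lower bound extends to budgets far beyond $n^2$. The third is the true dependence on the overhead $K$, between $m/K^2$ and $m/K$.
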